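\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{maintheorem}{Theorem}

\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\dir}{{\mathfrak D}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{\bar{\varepsilon}}
\newcommand{\bpar}{\bar{\partial}}
\newcommand{\inpr}{\mathbin{\lrcorner}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Contact connections and their Dirac operators:\\ a short proof of a theorem of Nicolaescu}
\author{Claude}
\date{Autonomous unpublished manuscript}

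\maketitle

\section*{Introduction}

Let $(M^{2n+1},\eta,g,J)$, $n\geq 1$, be a metric contact manifold. Thus $\eta$ is a contact form, its Reeb field $\xi$ is its $g$-dual, and
\[
J^2=-1+\eta\otimes\xi,\qquad \omega:=d\eta=g(J\,\cdot\,,\cdot).
\]
With $V=\ker\eta$, the eigenbundles of $J$ give a splitting
\[
TM\otimes\bC=\bC\xi\oplus V^{1,0}\oplus V^{0,1}.
\]
We regard forms on $V$ as forms on $M$ annihilated by $\xi$. For $\phi\in\Omega^{0,p}(V^*)$ put $L^V_\xi\phi=(L_\xi\phi)^{0,p}$ and $\bpar_V\phi=(d\phi)^{0,p+1}$. The \emph{contact Hodge-Dolbeault operator} is
\[
\h\phi=-\ii(-1)^pL^V_\xi\phi+\sqrt2\,(\bpar_V+\bpar_V^*)\phi .
\]
It acts on $\bS_c=\Lambda^{0,*}V^*$, the spinor bundle of the canonical $spin^c$ structure of $M$. So does the Dirac operator $\dir(\nabla,A)$ built from a metric connection $\nabla$ on $TM$ and a hermitian connection $A$ on the determinant line $K_M^{-1}$.

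We use the terminology of Nicolaescu \cite{Nic}. A metric connection $\nabla$ is a \emph{contact connection} if $\nabla J=0$. It is \emph{nice} if all the operators $\dir(\nabla,A)$ are symmetric, and \emph{adapted to $\h$} if one of them equals $\h$. It is \emph{Dirac equivalent} to $\nabla'$ if $\dir(\nabla,A)=\dir(\nabla',A)$ for some $A$. The main theorem of \cite{Nic} deals with two questions.

\medskip

\noindent $\bullet$ \emph{Do $\h$ and the Riemannian Dirac operator come from contact connections?}

\smallskip

\noindent $\bullet$ \emph{When $M$ is $CR$, that is, when $V^{1,0}$ is integrable, does the Dirac operator of a nice $CR$ connection determine the connection?}

\medskip

The second question needs care, because two conditions on the torsion $T$ of a contact connection go under the name ``$CR$'' in \cite{Nic}.\footnote{All our references to \cite{Nic} are to the preprint of January 2001.} The definition given there is
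\[
T(V^{1,0},V^{1,0})=0,
\]
and we keep the name \emph{$CR$ connection} for it. The uniqueness proof in \cite[\S3.4]{Nic} uses instead
\[
T(V,V)\subset\bR\xi .
\]
We call a $CR$ connection with this property \emph{strict}. Parts (a) and (b) below are the main theorem of \cite{Nic}, with ``$CR$'' understood as in its proof. Part (c) shows that this reading is necessary: with the weaker definition, the uniqueness statement is true in dimension $3$ and false in every higher dimension.

\begin{maintheorem}
\textup{(a)} Every metric contact manifold carries a nice contact connection adapted to $\h$, and a nice contact connection Dirac equivalent to the Levi-Civita connection. On a $CR$ manifold both are strict $CR$ connections.

\smallskip

\noindent\textup{(b)} Let $M$ be $CR$. No Dirac equivalence class contains more than one strict $CR$ connection. All strict $CR$ connections are nice, and the Webster connection is the only one adapted to $\h$.

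\smallskip

\noindent\textup{(c)} Let $M$ be $CR$ and let $\nabla$ be a nice $CR$ connection. If $n=1$, then $\nabla$ is strict. If $n\geq2$, then the class of $\nabla$ contains infinitely many nice $CR$ connections, exactly one of which is strict.
\end{maintheorem}

The proof in \cite{Nic} passes to the cylinder over $M$ and to the symplectization. It relies on Gauduchon's classification of hermitian connections \cite{Gau} and on the formula of Bismut and Gauduchon for the Hodge-Dolbeault operator \cite{Bis,Gau}. The closest later work is that of Stadtm\"uller \cite{St}, who classifies the contact connections and compares their Dirac operators without leaving $M$. He adapts Gauduchon's method: $TM$-valued $2$-forms are split into eight components, and these are computed for the Nijenhuis tensor, for the Levi-Civita derivative of $\omega$, and then for the torsion. The non-uniqueness in (c) can be read off from his results, and we claim no priority for it.

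The proof below uses no auxiliary manifold, no Nijenhuis tensor, no Levi-Civita derivative of $J$, $\omega$ or $\xi$, and no result from almost hermitian geometry. We define one contact connection by Lie brackets and check that
\[
T(U,Y)^{1,0}=0\qquad\text{for all }U\in TM\otimes\bC,\ Y\in V^{1,0}.
\]
This identity and $d\omega=0$ give the trace and the skew-symmetric part of $T$, and identify the Dirac operator with $\h$. The adjoint $\bpar_V^*$ never has to be computed. The rest is pointwise linear algebra.

The ingredients are classical, and what we offer is the short route through them. Proposition \ref{prop: dirac} is well known (compare \cite[\S1.1]{Nic}); we include its proof. Our basic connection is the generalized Webster connection of \cite{Nic,St}. Its description by brackets goes back to Tanaka \cite{Tanaka} in the $CR$ case, and has a real analogue in the bi-Legendrian connections, see \cite{CM}. The use of $d\omega=0$ to constrain the torsion is familiar from almost K\"ahler geometry \cite{Gau}, and appears in the contact setting in \cite{OW,St}. For the horizontal part of $\h$, the Kohn-Dirac operator, see Petit \cite{Pet}.

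\tableofcontents

\section{Generalities on geometric Dirac operators}

\subsection{Two invariants of the torsion}

Let $(e_i)$ be a local orthonormal frame of $TM$, with dual coframe $(e^i)$. To a $TM$-valued $2$-form $T$ we attach the $1$-form and the $3$-form
\[
(\tr T)(U)=\sum_i g\bigl(T(e_i,U),e_i\bigr),\qquad
(\gb T)(U_1,U_2,U_3)=\cyc g\bigl(T(U_1,U_2),U_3\bigr).
\]
Let $\nabla$ and $\nabla'=\nabla+B$ be metric connections, with torsions $T$ and $T'$. The tensor
\[
\beta(U_1,U_2,U_3)=g(B_{U_1}U_2,U_3)
\]
is skew in its last two arguments, and $(T'-T)(U_1,U_2)=B_{U_1}U_2-B_{U_2}U_1$. Hence
\begin{equation}
\tr T'-\tr T=-\sum_i\beta(e_i,e_i,\cdot),\qquad \gb T'-\gb T=2\cyc\beta .
\label{eq: change}
\end{equation}

\subsection{The Dirac operator of a metric connection}

Write $\bc$ for the Clifford multiplication and $D$ for the Levi-Civita connection. The operators $\bc_i=\bc(e^i)$ are skew-hermitian, anticommute, and have square $-1$. We need three textbook facts, see \cite{Fr,LM}.

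\begin{itemize}
\item[(F1)] Given a metric connection $\nabla$, the hermitian connections $A$ on $K_M^{-1}$ correspond bijectively to the hermitian connections $\nabla^A$ on $\bS_c$ for which $\bc$ is parallel. By definition, $\dir(\nabla,A)=\sum_i\bc_i\nabla^A_{e_i}$. Replacing $(\nabla,A)$ by $(\nabla+B,A+\ii a)$, with $a$ a real $1$-form, adds $\frac14\sum_{j,k}\beta_{ijk}\bc_j\bc_k+\frac{\ii}{2}a(e_i)$ to $\nabla^A_{e_i}$.
\item[(F2)] The operators $\dir(D,A)$ are symmetric.
\item[(F3)] The even part of the complex Clifford algebra of $\bR^{2n+1}$ acts faithfully on spinors.
\end{itemize}

\begin{proposition}
Let $\nabla$, $\nabla'$ be metric connections with torsions $T$, $T'$.

\textup{(i)} $\nabla$ is nice if and only if $\tr T=0$.

\textup{(ii)} $\dir(\nabla,A)=\dir(\nabla',A')$ if and only if $\tr T=\tr T'$, $\gb T=\gb T'$ and $A=A'$.
\label{prop: dirac}
\end{proposition}

\begin{proof}
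Fix $A_0$ and write $\nabla=D+B$, $A=A_0+\ii a$. Consider the sum $\sum_{i,j,k}\beta_{ijk}\bc_i\bc_j\bc_k$. By (\ref{eq: change}), its terms with distinct indices add up to $\bc(\gb T)$. Those with $i=j$ add up to $\bc(\tr T)$, and so do those with $i=k$. Those with $j=k$ vanish. Thus (F1) gives
\[
\dir(\nabla,A)=\dir(D,A_0)+\bc\Bigl(\frac14\gb T+\frac12\tr T+\frac{\ii}{2}a\Bigr).
\]
The map $\bc$ is injective on complex forms of odd degree: multiply by $\bc_1$ and use (F3). Separating degrees, and then real and imaginary parts, we obtain (ii). Real $3$-forms and imaginary $1$-forms act by hermitian endomorphisms, while real $1$-forms act by skew-hermitian ones. Together with (F2) this gives (i).
\end{proof}

\section{Dirac operators on contact manifolds}

From now on all tensors are extended complex multilinearly. The letters $X,Y,Z$ denote sections of $V^{1,0}$, and $U,W$ denote arbitrary complex vector fields. We fix a local frame $(\ve_k)$ of $V^{1,0}$ with $g(\ve_j,\bve_k)=\delta_{jk}$, and let $(\eta,\ve^k,\bve^k)$ be the coframe dual to $(\xi,\ve_k,\bve_k)$. The bundles $V^{1,0}$ and $V^{0,1}$ are isotropic for both $g$ and $\omega$, and either form puts them in duality.

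\subsection{The generalized Webster connection}

A contact connection preserves the eigenbundles of $J$, so $\xi$, $\eta$ and $\omega$ are parallel. In terms of its torsion, the equations $d\eta=\omega$ and $d\omega=0$ therefore read
\begin{equation}
\eta\circ T=\omega,\qquad \cyc\omega\bigl(T(U_1,U_2),U_3\bigr)=0 .
\label{eq: closed}
\end{equation}

\begin{proposition}
There is a contact connection $\nabla^w$ whose torsion satisfies
\begin{equation}
T(U,Y)^{1,0}=0=T(U,\bar Y)^{0,1}\qquad\text{for all }U,\,Y.
\label{eq: key}
\end{equation}
Moreover $\tr T=0$ and $\gb T=\eta\wedge\omega$.
\label{prop: webster}
\end{proposition}

\begin{proof}
Set $\nabla^w\xi=0$ and
\[
\nabla^w_UY=[U,Y]^{1,0}\ \text{ if }U^{1,0}=0,\qquad
\nabla^w_U\bar Z=[U,\bar Z]^{0,1}\ \text{ if }U^{0,1}=0 .
\]
These expressions are tensorial in $U$ and obey the Leibniz rule. Define the remaining derivatives $\nabla^w_XY\in V^{1,0}$ and $\nabla^w_{\bar X}\bar Z\in V^{0,1}$ by duality, that is, by imposing
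\[
U\omega(Y,\bar Z)=\omega(\nabla^w_UY,\bar Z)+\omega(Y,\nabla^w_U\bar Z)
\]
for $U=X$ and $U=\bar X$. This equality also holds for $U=\xi$, because $L_\xi\omega=0$. The definition is invariant under conjugation, so $\nabla^w$ is real. It preserves $\eta$, $J$ and $\omega$, hence also $g=\eta\otimes\eta+\omega(\cdot,J\,\cdot)$.

By construction, $T(U,Y)^{1,0}=0$ when $U^{1,0}=0$. This and its conjugate show that $T(V^{1,0},V^{0,1})\subset\bC\xi$. On the triple $(X,Y,\bar Z)$ the cyclic identity in (\ref{eq: closed}) then reduces to $\omega(T(X,Y),\bar Z)=0$, that is, $T(X,Y)^{1,0}=0$. This proves the first equality in (\ref{eq: key}), and the second is its conjugate.

By (\ref{eq: key}) and $\eta(T(\xi,U))=\omega(\xi,U)=0$, the three diagonal blocks of the endomorphism $T(\cdot,U)$ of $\bC\xi\oplus V^{1,0}\oplus V^{0,1}$ vanish. Hence $\tr T=0$.

Finally write $T=\omega\otimes\xi+T_V$, with $T_V$ taking values in $V$, so that $\gb T=\eta\wedge\omega+\gb T_V$. On a triple $(Y,\bar Z,U)$ all three terms of $\gb T_V$ vanish by (\ref{eq: key}). On a triple of vectors in $\bC\xi\oplus V^{1,0}$ we have
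\[
g\bigl(T_V(U_1,U_2),U_3\bigr)=\ii\,\omega\bigl(T(U_1,U_2),U_3\bigr),
\]
so $\gb T_V$ vanishes by (\ref{eq: closed}). Up to order and conjugation, these two cases cover all triples of frame vectors. Hence $\gb T_V=0$.
\end{proof}

Assume for a moment that $M$ is $CR$. The \emph{Webster connection} is the unique contact connection such that $T=\omega\otimes\xi$ on $V\times V$ and $T(\xi,\cdot)$ anticommutes with $J$; see \cite{Tanaka,Web} and \cite[Prop.~3.1]{Tanno}. The connection $\nabla^w$ has both properties. Indeed, $T(X,Y)$ lies in $V^{1,0}$ by integrability, so it vanishes by (\ref{eq: key}). Also, (\ref{eq: closed}) and (\ref{eq: key}) show that $T(X,\bar Y)=\omega(X,\bar Y)\xi$ and $T(\xi,Y)\in V^{0,1}$. So \emph{on a $CR$ manifold $\nabla^w$ is the Webster connection, and it is a strict $CR$ connection.}

\subsection{The contact Hodge-Dolbeault operator}

The Clifford multiplication on $\bS_c$ is given on $(0,p)$-forms by
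\[
\bc(\eta)=-\ii(-1)^p,\qquad \bc(\bve^k)=\sqrt2\,\bve^k\wedge{},\qquad \bc(\ve^k)=-\sqrt2\,\bve_k\inpr{} .
\]
It is built from $\eta$, $g$ and $J$, so it is parallel for the hermitian connection that $\nabla^w$ induces on $\Lambda^{0,*}V^*$. Let $A^w$ be the connection on $K_M^{-1}$ corresponding to this one under (F1).

\begin{proposition}
On every metric contact manifold, $\dir(\nabla^w,A^w)=\h$.
\label{prop: hodge}
\end{proposition}

\begin{proof}
The operator $d-\sum_ie^i\wedge\nabla^w_{e_i}$ is an odd derivation of the algebra of forms. It kills functions and sends a $1$-form $\theta$ to $\theta\circ T$. By (\ref{eq: key}), the $2$-forms $\bve^k\circ T$ restrict to zero on $\bC\xi\oplus V^{0,1}$. Thus, for every $\phi\in\Omega^{0,*}(V^*)$, the forms $d\phi$ and $\sum_ie^i\wedge\nabla^w_{e_i}\phi$ have the same restriction to this subbundle. Since $L_\xi\phi=\xi\inpr d\phi$, this says that
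\[
\eta\wedge L^V_\xi\phi+\bpar_V\phi=\eta\wedge\nabla^w_\xi\phi+\sum_k\bve^k\wedge\nabla^w_{\bve_k}\phi .
\]
Comparing the terms with and without $\eta$, we obtain
\[
\dir(\nabla^w,A^w)=\bc(\eta)L^V_\xi+\sqrt2\,\bpar_V+\sum_k\bc(\ve^k)\nabla^w_{\ve_k}.
\]
The three summands change the degree by $0$, $1$ and $-1$. Their sum is symmetric by Proposition \ref{prop: dirac}(i), because $\tr T=0$. Forms of different degrees are orthogonal, so the third summand is the formal adjoint of the second, namely $\sqrt2\,\bpar_V^*$.
\end{proof}

\subsection{Existence results}

The connection $\nabla^w+B$ is a contact connection exactly when $B$ takes values in the skew endomorphisms commuting with $J$. Equivalently, $\beta$ is a real $1$-form with values in $\Lambda^{1,1}V^*$. Splitting its first argument into types, we write
\[
\beta=\eta\otimes\alpha+2\re S,\qquad S=\sum_{j,k,l}S_{jkl}\,\ve^j\otimes(\ve^k\wedge\bve^l).
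\]
Here $\alpha$ is an arbitrary real $(1,1)$-form on $V$, and $S$ is an arbitrary section of $\Lambda^{1,0}V^*\otimes\Lambda^{1,1}V^*$. Denote this connection by $\nabla(\alpha,S)$. By (\ref{eq: change}) and Proposition \ref{prop: webster}, its torsion satisfies
\begin{equation}
\begin{aligned}
\tr T&=2\re\sum_{j,k}S_{jkj}\,\ve^k,\\
\gb T&=\eta\wedge(\omega+2\alpha)+4\re\sum_{j,k,l}S_{jkl}\,\ve^j\wedge\ve^k\wedge\bve^l .
\end{aligned}
\label{eq: invariants}
\end{equation}
When $M$ is $CR$, the torsion of $\nabla^w$ equals $\omega\otimes\xi$ on $V\times V$, so that
\[
T(\ve_j,\ve_k)=\sum_l(S_{jkl}-S_{kjl})\,\ve_l,\qquad g\bigl(T(\ve_j,\bve_l),\ve_k\bigr)=-S_{jkl}.
\]
The form $\alpha$ does not affect $T$ on $V\times V$. Therefore, on a $CR$ manifold,
\begin{equation}
\begin{aligned}
\nabla(\alpha,S)\text{ is }CR&\iff S_{jkl}=S_{kjl}\ \text{ for all }j,k,l,\\
\nabla(\alpha,S)\text{ is strict }CR&\iff S=0 .
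\end{aligned}
\label{eq: cr}
\end{equation}

\begin{proof}[Proof of part \textup{(a)} of the Theorem]
All the connections $\nabla(\alpha,0)$ are nice, by (\ref{eq: invariants}) and Proposition \ref{prop: dirac}(i). When $M$ is $CR$ they are strict $CR$ connections, by (\ref{eq: cr}). The connection $\nabla(0,0)=\nabla^w$ is adapted to $\h$ by Proposition \ref{prop: hodge}. The connection
\[
\nabla\bigl(-\tfrac12\omega,0\bigr)=\nabla^w-\tfrac12\,\eta\otimes J
\]
has $\tr T=0$ and $\gb T=0$. By Proposition \ref{prop: dirac}(ii) it is Dirac equivalent to $D$.
\end{proof}

\subsection{Uniqueness results}

In this subsection $M$ is a $CR$ manifold.

\begin{proof}[Proof of part \textup{(b)} of the Theorem]
By (\ref{eq: cr}), the strict $CR$ connections are the nice connections $\nabla(\alpha,0)$. For these $\xi\inpr\gb T=\omega+2\alpha$. By Proposition \ref{prop: dirac}(ii), an equality
\[
\dir\bigl(\nabla(\alpha,0),A\bigr)=\dir\bigl(\nabla(\alpha',0),A'\bigr)
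\]
therefore forces $\alpha=\alpha'$. The case $A=A'$ is the uniqueness within a Dirac equivalence class. In the case $\alpha'=0$, $A'=A^w$ the right-hand side is $\h$. Hence the Webster connection $\nabla^w$ is the only strict $CR$ connection adapted to $\h$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)} of the Theorem]
By (\ref{eq: invariants}) and (\ref{eq: cr}), $\nabla(\alpha,S)$ is a nice $CR$ connection if and only if
\[
S_{jkl}=S_{kjl},\qquad \sum_jS_{jkj}=0 .
\]
In that case $\tr T=0$ and $\gb T=\eta\wedge(\omega+2\alpha)$. So $\nabla(\alpha,S)$ is Dirac equivalent to the strict connection $\nabla(\alpha,0)$, and by (b) to no other strict one. If $n=1$, the conditions force $S=0$. If $n\geq2$, they are satisfied by
\[
S=f\,\ve^1\otimes(\ve^1\wedge\bve^2)
\]
for every smooth function $f$ with compact support in the domain of the frame.
\end{proof}

\end{document}
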